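\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{problem}[equation]{Problem}

\begin{document}
\title[Optimal Sets of Directions]{Discrete Analogues in Harmonic Analysis: Optimal Sets of Directions in $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cladek and Krause found sets of $N$ lattice directions whose discrete directional maximal function has $\ell^2$ norm $O_\epsilon(N^\epsilon)$ at sufficiently large scales. We determine how small this norm can be at every scale. Among sets of $N$ vectors of length about $A\geq N^4$ with separated directions, the least norm at scale $2^k$ has order
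\[
\Big(\frac N{2^k}\Big)^{1/2}+\exp\Theta\Big(\frac{\log N}{\log\log A}+\frac{\log N}{\sqrt{\log N}+\log(k+1)}+\log\log N\Big),
\]
with or without a supremum over all larger scales. Apart from the term $\log\log N$, the lower bound holds for every set of $N$ non-parallel vectors. In particular, if the lengths are unrestricted, the least norm at scale $2^k\approx N$ is $\exp\Theta(\sqrt{\log N})$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Maximal averages over $N$ directions in the Euclidean plane are nearly bounded on $L^2$. After work of C\'ordoba \cite{Cor} and Str\"omberg \cite{Str} on equidistributed directions, Katz proved for arbitrary directions that the norm is $O(\sqrt{\log N})$ at a single scale \cite{Katz}, and $O(\log N)$ with a supremum over scales \cite{Katz1}.

The corresponding question on the lattice belongs to the study of discrete analogues that grew out of Bourgain's ergodic theorems \cite{B}, and was raised by Cladek and Krause \cite{CK}. Fix a bounded, compactly supported $\phi:\RR\to[0,\infty)$ with $\phi\geq1$ on $[-1,1]$, and put $\phi_k(t):=2^{-k}\phi(2^{-k}t)$. For a finite set $V\subset\Z^2\setminus\{0\}$ and an integer $k\geq0$, let
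\[
A_{V,k}f(x):=\sup_{v\in V}\Big|\sum_{n\in\Z}f(x-nv)\phi_k(n)\Big|,\qquad A^*_{V,k}f:=\sup_{l\geq k}A_{V,l}f .
\]
All operator norms below are taken on $\ell^2(\Z^2)$. When $|V|=N$ the trivial bound is $O(N^{1/2})$, and Cladek and Krause asked whether the dependence on $N$ essentially disappears beyond some scale $k(N)$.

Their main theorem gives, for each $\epsilon>0$ and each $A\geq N^{C_0(\epsilon)}$, a set $V$ of $N$ vectors of length $\approx A$ such that
\begin{equation}\label{e:CK}
\|A^*_{V,k}\|\leq C_\epsilon N^\epsilon\qquad\text{when }2^k\geq N^{C_1(A)}.
\end{equation}
Cladek, Durcik, Krause and Madrid \cite{CDKM} later obtained an $N^\epsilon$ bound for averages along the primes. The vectors constructed in these papers are pairwise non-parallel. We keep this requirement, so that $N$ counts directions. The estimate \eqref{e:CK} leaves open both the size of the loss and the scale at which the gain begins.

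\begin{problem}\label{p:main}
Given $N$, $A$ and $k$, how small can $\|A_{V,k}\|$ be for $N$ non-parallel vectors of length $\approx A$? Can it be polylogarithmic in $N$, as in the Euclidean plane, at a scale polynomial in $N$?
\end{problem}

Call $V\subset\Z^2$ \emph{$(N,A)$-admissible} if $|V|=N$, if $A\leq|v|\leq400A$ for all $v\in V$, and if the lines spanned by any two elements make an angle of at least $1/(8N)$. Our first result replaces the factor $N^\epsilon$ by an explicit smaller one, and lowers the scale to $2^k=N$, independently of $A$.

\begin{theorem}\label{t:upper}
Let $N\geq16$ and $A\geq N^4$.
\begin{enumerate}
\item[(i)] There is an $(N,A)$-admissible set $V$ such that, for every $k\geq0$,
\[
\|A^*_{V,k}\|\lesssim\Big(\frac N{2^k}\Big)^{1/2}+\exp\Big(\frac{C\log N}{\log\log A}+C\sqrt{\log N}\Big).
\]
\item[(ii)] For every $k\geq\exp(\sqrt{\log N})$ there is an $(N,A)$-admissible set $V$ with
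\[
\|A^*_{V,k}\|\lesssim(\log N)^C\exp\Big(\frac{C\log N}{\log\log A}+\frac{C\log N}{\log k}\Big).
\]
\end{enumerate}
\end{theorem}

\subsection{Lower Bounds for Every Set of Directions}
The terms in Theorem \ref{t:upper} are forced, however the vectors are chosen.

\begin{theorem}\label{t:lower}
Let $N,A\geq16$, and let $V\subset\Z^2$ consist of $N$ pairwise non-parallel vectors of length at most $A$. Then, for every $k\geq0$,
\[
\|A_{V,k}\|\gtrsim\Big(\frac N{2^k}\Big)^{1/2}+\exp\Big(\frac{c\log N}{\log\log A}\Big)+\exp\Big(\frac{c\log N}{\sqrt{\log N}+\log(k+1)}\Big).
\]
\end{theorem}

Note that the last term does not involve $A$. Together with the usual Euclidean example, the two theorems give the following answer to Problem \ref{p:main}.

\begin{cor}\label{c:main}
Let $N\geq16$, $A\geq N^4$ and $k\geq0$, and set
\[
\mathcal E:=\frac{\log N}{\log\log A}+\frac{\log N}{\sqrt{\log N}+\log(k+1)}+\log\log N .
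\]
With minima taken over all $(N,A)$-admissible sets,
\[
\Big(\frac N{2^k}\Big)^{1/2}+e^{c\mathcal E}\lesssim\min_V\|A_{V,k}\|\leq\min_V\|A^*_{V,k}\|\lesssim\Big(\frac N{2^k}\Big)^{1/2}+e^{C\mathcal E}.
\]
\end{cor}

We record some special cases, which hold equally when the minimum is taken over all non-parallel sets.
\begin{itemize}
\item A bound $N^{o(1)}$ is attainable exactly when $2^k\geq N^{1-o(1)}$.
\item If $N^4\leq A\leq N^{O(1)}$ and $2^k\geq N$, the optimal replacement for $N^\epsilon$ in \eqref{e:CK} is $N^{\Theta(1/\log\log N)}$.
\item If the lengths are unrestricted and $N\leq2^k\leq N^{O(1)}$, the optimal replacement is $\exp\Theta(\sqrt{\log N})$.
\end{itemize}
Thus the second question in Problem \ref{p:main} has a negative answer. Indeed, Theorem \ref{t:lower} shows that $\|A_{V,k}\|\leq B$ forces $k\geq N^{c(B)}$ for large $N$.

We do not determine the best values of $c$ and $C$. Nor do we prove Theorem \ref{t:upper} in the range $N^{1/2}\lesssim A<N^4$, although the lower bound applies there.

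\subsection{The Method}
As in \cite{CK}, we count the directions whose multipliers are non-zero at a given frequency. Near a rational with small denominator this count is large, and a square function loses too much. We treat small and large primes differently. Our slopes are placed at random on a binary tree that governs their congruences modulo powers of all primes $p\leq y$ at once. These primes then cost only a power of $\log N$, while the randomness costs a power of $y$ at small scales. The primes $p>y$ cost $N^{O(1/\log y)}$, by a maximal form of the large sieve. Balancing the two costs produces $\sqrt{\log N}$.

The proof of the sieve inequality sorts pairs of denominators by their common primes. This device is familiar from the theory of Ionescu and Wainger \cite{IW}; see also \cite{Tao,KMPWW}. The supremum over scales is handled by Bourgain's combination of the Rademacher--Menshov argument with periodicity \cite{B}.

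For the lower bound we use the Sauer--Shelah lemma to find in $V$ a Boolean cube indexed by distinct primes. Cubes of this kind were used by Nikolov and Talwar \cite{NT} in discrepancy theory. To remove the dependence on $A$, we model $V$ by vectors of controlled height, in the spirit of Freiman homomorphisms \cite[Chapter 5]{TV}, and apply a local form of Calder\'on's transference principle \cite{C}.

\bigskip

The paper is organized as follows.

In \S\ref{s:inc} we construct the slopes and prove their incidence properties;

In \S\ref{s:sieve} we prove the maximal large sieve inequality;

In \S\ref{s:upper} we combine the two to prove Theorem \ref{t:upper};

In \S\ref{s:lower} we prove Theorem \ref{t:lower} and deduce Corollary \ref{c:main}.

\subsection{Notation}
We write $e(t):=e^{2\pi it}$ and $\hat f(\xi):=\sum_xf(x)e(-x\cdot\xi)$, where $\xi=(\alpha,\beta)\in\TT^2$. For a bounded function $m$ on $\TT^2$, we let $m[f]$ be the function with Fourier transform $m\hat f$. For real $t$, $\|t\|$ is the distance from $t$ to $\Z$. The symbol $\EE$ denotes an average or an expectation, and $p$ is always a prime.

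The positive constants $c,C$ may change from line to line. They, and the constants implicit in $\lesssim$, $\approx$, $O$ and $\Theta$, depend at most on $\phi$.

In \S\S\ref{s:inc}--\ref{s:upper}, $N=2^D$ is a large power of two and $1\leq y\leq N$ is a parameter. A positive integer is \emph{rough} if it has no prime factor $p\leq y$; in particular, $1$ is rough. Each $q\geq1$ factors uniquely as $q=q'q''$, where $q'$ is rough and $q''$ is composed of primes $p\leq y$.

\section{An Incidence Problem on a Tree}\label{s:inc}

Up to a linear map, our vectors will be $(1,t)$, with $t$ in a set of integers $S\subset[0,K)$. Here
\[
W:=\prod_{p\leq y}p^{4D},\qquad K:=N^4W^{2D},\qquad U_j:=\frac K{(2W)^j}\quad(0\leq j\leq D).
\]
The $U_j$ are integers, $K=N^4$ when $y<2$, and
\begin{equation}\label{e:sizes}
\log K\lesssim y\log^2N,\qquad U_j\geq2^{-j}N^4,\qquad U_D\geq K^{1/2}.
\end{equation}
Divide $[0,K)$ into $2^j$ equal half-open intervals, and call these the \emph{nodes of level $j$}. The nodes of level $D$ are the \emph{leaves}. A node of level $j$ contains exactly $U_j$ integers from each residue class modulo $W^j$.

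For $\xi=(\alpha,\beta)\in\TT^2$, the slopes incident to $\xi$ at width $\delta$ are
\[
S_\xi(\delta):=\{t\in S:\|\alpha+t\beta\|\leq\delta\}.
\]
Given a threshold $J\geq1$, we count them with a cap on the contribution of each node:
\[
C_j(\xi,\delta):=\sum_{\nu\text{ of level }j}\min\big(|S_\xi(\delta)\cap\nu|,J\big).
\]
We say that the level $j$ is \emph{$Q$-major} for $\xi$ if either $j=D$, or
\[
\|qW^j\beta\|\leq\frac1{16U_j}\quad\text{for some rough }q\leq Q .
\]

\begin{proposition}[Incidence estimate]\label{p:inc}
For each $J\geq1$ there is a set $S$, consisting of one integer from each leaf, with the following properties.
\begin{enumerate}
\item[(a)] Points of $S$ in the same node of level $j$ are congruent modulo $W^j$. Points in different nodes of level $j$ are incongruent modulo $p^{4Dj}$ for every $p\leq y$.
\item[(b)] If $\nu$ has level $j$ and $q>2^{-j}N$ is rough, then each residue class modulo $q$ contains at most $D$ points of $S\cap\nu$.
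\item[(c)] For each $Q\in\{1,2,4,\dots,N\}$, every $\xi$ has a $Q$-major level $j$ with
\[
C_j(\xi,1/Q)\lesssim N/Q+J\log K .
\]
\item[(d)] For each $\delta\leq1/(32K)$, every $\xi$ has an $N$-major level $j$ with
\[
C_j(\xi,\delta)\leq2J+D.
\]
\end{enumerate}
\end{proposition}

\subsection{The Proof of Proposition \ref{p:inc}}

\subsubsection*{The Construction}
We attach to each node $\nu$ of level $j$ a residue class $r_\nu$ modulo $W^j$. At the root there is no choice. The class of every other node is chosen uniformly and independently among the $W$ lifts of the class of its parent. Finally, in each leaf $\sigma$ we choose $t_\sigma$ uniformly and independently among the $U_D$ integers of $\sigma$ in the class $r_\sigma$. Let $S:=\{t_\sigma\}$.

We show that each of (a), (b), (c) fails with probability $o(1)$ as $N\to\infty$, uniformly in $y$ and $J$, and that (d) follows from (a) and (b).

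\subsubsection*{Congruences}
The first assertion of (a) holds by construction. For $p\leq y$, the classes of two siblings of level $i$ agree modulo $p^{4Di}$ with probability $p^{-4D}\leq N^{-4}$. There are at most $N$ pairs of siblings and at most $N$ primes, so with probability $1-o(1)$ no such agreement occurs. Two points in different nodes of level $j$ lie in siblings of some level $i\leq j$, and (a) follows.

For (b) we may suppose that $q\leq K$. Given all the classes $r_\nu$, the points $t_\sigma$ are independent. Since $(q,W)=1$, each lies in a given class modulo $q$ with probability at most $2/\min(q,U_D)$. For a node with $n$ leaves, (b) therefore fails with probability at most
\[
\sum_{n<q\leq K}\frac q{D!}\Big(\frac{2n}{\min(q,U_D)}\Big)^D\lesssim\frac{2^D}{D!}\Big(n^2+K^2\Big(\frac N{U_D}\Big)^D\Big)\lesssim\frac{N^3}{D!}.
\]
Here we used $N/U_D\leq U_D^{-1/2}\leq K^{-1/4}$ and $D\geq8$. There are fewer than $2N$ nodes, and $N^4/D!=o(1)$.

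\subsubsection*{Small Scales}
We turn to (c). Fix $Q$ and $\xi$, and let $j$ be the least $Q$-major level, which does not depend on $S$. If $j\leq1$ then $C_j\leq2J$. Suppose that $j\geq2$, and put $\gamma:=W^{j-2}\beta$ and $U:=U_{j-2}$.

We claim that $\|q\gamma\|>1/(16U)$ for all $q\leq Q$. If this failed for $q=q'q''$, then, because $q''\mid W$, we would have
\[
\|q'W^{j-1}\beta\|\leq\frac W{q''}\|q\gamma\|\leq\frac W{16U}\leq\frac1{16U_{j-1}},
\]
contrary to the minimality of $j$.

Dirichlet's theorem now gives a reduced fraction $b/q$ with $Q<q\leq16U$ and $|\gamma-b/q|\leq q^{-2}$. For any $\alpha'$, at most $O(q/Q)$ of any $q$ consecutive integers $u$ satisfy $\|\alpha'+u\gamma\|\leq2/Q$. The proportion of such $u$ among $U$ consecutive integers is therefore $O(1/Q)$.

Condition on the classes of level at most $j-2$. A node $\mu$ of level $j-2$ contains $U$ integers of the class $r_\mu$. These are shared equally among its leaves, and each $t_\sigma$ with $\sigma\subset\mu$ is uniform on those in $\sigma$. Hence
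\[
\EE|S_\xi(2/Q)|\lesssim N/Q.
\]
The variables $X_\nu:=\min(J^{-1}|S_\xi(2/Q)\cap\nu|,1)$, for $\nu$ of level $j-1$, are conditionally independent. Since $e^x\leq1+2x$ on $[0,1]$,
\[
\EE\exp\Big(\sum_\nu X_\nu\Big)\leq\exp\Big(2\sum_\nu\EE X_\nu\Big)\leq\exp\Big(\frac{CN}{QJ}\Big).
\]
By Markov's inequality, outside an event of probability at most $K^{-3}$ we have
\begin{equation}\label{e:onexi}
C_j(\xi,2/Q)\leq2C_{j-1}(\xi,2/Q)=2J\sum_\nu X_\nu\lesssim N/Q+J\log K .
\end{equation}

To treat all frequencies, cut $\TT^2$ into $4KQ^2$ rectangles with sides $1/(2Q)$ and $1/(2QK)$. If $\xi$ and $\xi'$ lie in the same rectangle, then $S_{\xi'}(1/Q)\subset S_\xi(2/Q)$. For each $Q$, each $j\geq2$ and each rectangle, select one frequency in the rectangle whose least $Q$-major level is $j$, if there is one. At most $K^2$ selections are made. With probability $1-o(1)$, \eqref{e:onexi} holds for all of them, and this gives (c).

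\subsubsection*{Large Scales}
It remains to prove (d). If $|S_\xi(\delta)|\leq D$, take $j=D$. Otherwise, fix a real representative of $\beta$. For each positive difference $d$ of two elements of $S_\xi(\delta)$ there is an integer $b_d$ with $|d\beta-b_d|\leq2\delta$. For two such differences,
\[
|d_1b_{d_2}-d_2b_{d_1}|\leq4\delta K<1.
\]
So all the fractions $b_d/d$ are equal to one reduced fraction $b/q$. It follows that $S_\xi(\delta)$ lies in one class modulo $q$, and that $|\beta-b/q|\leq2\delta/q$.

Write $q=q'q''$. Property (b) at the root gives $q'\leq N$, and property (a) at level $D$ gives $q''\mid W^D$. Let $j$ be least with $q''\mid W^j$. Then
\[
\|q'W^j\beta\|\leq2\delta W^j\leq\frac1{16U_j},
\]
so $j$ is $N$-major. If $j\geq1$, then $p^{4D(j-1)}\mid q$ for some $p\leq y$, and by (a) the set $S_\xi(\delta)$ lies in a single node of level $j-1$. In every case it meets at most two nodes of level $j$, so $C_j(\xi,\delta)\leq2J$. \qed

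\section{A Maximal Large Sieve Inequality}\label{s:sieve}

The loss in this section is a divisor-type quantity. Let $T$ be the maximum, over rough $q\leq N^2$, of the number of $g\leq N^2$ all of whose prime factors divide $q$. Then
\begin{equation}\label{e:T}
\log T\lesssim\frac{\log N}{\log z},\qquad z:=\max\big(y,\sqrt{\log N}\big).
\end{equation}
Indeed, with $s:=1/\log z$, Rankin's trick bounds the number of such $g$ by $N^{2s}\prod_{p\mid q}(1-p^{-s})^{-1}$. At most $2\log N/\log z$ of these primes exceed $z$, and each contributes a factor at most $2$. Primes $p\leq z$ occur only if $z=\sqrt{\log N}$, and together they contribute at most $(C\log\log N)^{\sqrt{\log N}}$.

Let $\mathcal H_q$ be the span of the functions $x\mapsto e(bx/q)$ on $\Z$ with $(b,q)=1$, normed by the $\ell^2$ norm of the coefficients. By a \emph{family} we mean a collection $h=(h_{q,t})$ in which $h_{q,t}\in\mathcal H_q$ depends only on $t$ modulo $q$. We put
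\[
\|h\|^2:=\sum_q\sum_{t\bmod q}\|h_{q,t}\|^2 .
\]
For a set of primes $\cP$, let $\langle\cP\rangle$ be the set of positive integers with no prime factor outside $\cP$.

\begin{proposition}\label{p:sieve}
Let $\cP$ be a set of primes larger than $y$, let $1\leq M\leq N$ be real, and let $\Delta\geq1$. Suppose that $S\subset\Z$ is finite and has at most $\Delta$ points in each residue class to each modulus $q\in\langle\cP\rangle$ with $q>M$. Let $I$ be an interval of at least $M^4$ integers. Then, for every family supported on moduli $q\in\langle\cP\rangle$ with $q\leq|I|^{1/2}$,
\begin{equation}\label{e:sieve}
\Big(\EE_{x\in I}\sup_{t\in S}\Big|\sum_qh_{q,t}(x)\Big|^2\Big)^{1/2}\lesssim\big(T^{5/2}+\Delta^{1/2}\big)\|h\| .
\end{equation}
\end{proposition}

The square of the sum in \eqref{e:sieve} is made up of sums of the same form. This will give a quadratic inequality for the best constant.

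\begin{proof}
The large sieve \cite{MV} states that, if the points $\theta_i$ are $\delta$-separated modulo $1$, then
\[
\sum_{x\in I}\Big|\sum_ic_ie(\theta_ix)\Big|^2\leq(|I|+\delta^{-1})\sum_i|c_i|^2.
\]
We apply it with $\delta=1/|I|$ and replace the supremum by a sum. This gives
\begin{equation}\label{e:high}
\EE_{x\in I}\sup_{t\in S}\Big|\sum_{q>M}h_{q,t}(x)\Big|^2\leq2\sum_{t\in S}\sum_{q>M}\|h_{q,t}\|^2\leq2\Delta\|h\|^2 .
\end{equation}
This step is also valid for $0<M<1$.

Keep $N,y,\Delta$ fixed. Let $\mathfrak B$ be the least constant such that the left side of \eqref{e:sieve} is at most $\mathfrak B\|h\|$, for all $\cP,M,S,I$ as in the statement and all families supported on $q\in\langle\cP\rangle$ with $q\leq M$. By Cauchy--Schwarz, $\mathfrak B\leq N$. By \eqref{e:high}, the estimate \eqref{e:sieve} holds with constant
\[
\mathfrak B':=\mathfrak B+\sqrt{2\Delta}.
\]
We will show that
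\begin{equation}\label{e:boot}
\mathfrak B^2\leq2T^{5/2}\mathfrak B'.
\end{equation}
This implies $\mathfrak B\leq\max(4T^{5/2},\sqrt{2\Delta})$, which proves the proposition.

\emph{Restriction to a residue class.} Let $h$ be supported on $q\leq M$. For $g\in\langle\cP\rangle$ and classes $a,x_0$ modulo $g$, the Chinese remainder theorem gives a unique family $h^{g,a,x_0}$, supported on moduli $r$ coprime to $g$, such that
\[
h^{g,a,x_0}_{r,t}(x)=h_{gr,t}(x)\qquad\text{whenever }t\equiv a,\ x\equiv x_0\pmod g .
\]
Define
\[
n_g(x_0)^2:=\sum_{a\bmod g}\|h^{g,a,x_0}\|^2,\qquad m_g^2:=\EE_{x_0\bmod g}\,n_g(x_0)^2 .
\]
Parseval's identity on $\Z/g\Z$ gives $m_g^2=\sum_{(r,g)=1}\sum_{t\bmod gr}\|h_{gr,t}\|^2$. Each modulus has at most $T$ divisors, so
\begin{equation}\label{e:mg}
\sum_gm_g^2\leq T\|h\|^2 .
\end{equation}

\emph{Expansion of the square.} Every pair of moduli can be written uniquely as $q_1=g_1r_1$, $q_2=g_2r_2$, where $g_1$ and $g_2$ have the same prime factors and $r_1,r_2,g_1$ are pairwise coprime. Accordingly,
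\[
\Big|\sum_qh_{q,t}\Big|^2=\sum_{g_1,g_2}G^{g_1,g_2}_t,\qquad G_t^{g_1,g_2}:=\sum_{r_1,r_2}h_{g_1r_1,t}\,\overline{h_{g_2r_2,t}} .
\]
Fix $g_1,g_2\leq M$, let $g$ be their least common multiple, and fix $a,x_0$ modulo $g$. For $t\equiv a$ and $x\equiv x_0$ modulo $g$, we have $G_t^{g_1,g_2}(x)=\sum_rH_{r,t}(x)$, where
\[
H_{r,t}:=\sum_{\substack{r_1r_2=r\\(r_1,r_2)=1}}h^{g_1,a,x_0}_{r_1,t}\,\overline{h^{g_2,a,x_0}_{r_2,t}} .
\]
Since $r_1$ and $r_2$ are coprime, each product lies in $\mathcal H_r$, and its norm is the product of the norms. Thus $H$ is a family supported on $r\leq M^2/g$ with $(r,g)=1$. By Cauchy--Schwarz and the Chinese remainder theorem in $t$,
\begin{equation}\label{e:H}
\|H\|^2\leq T\,\|h^{g_1,a,x_0}\|^2\,\|h^{g_2,a,x_0}\|^2 .
\end{equation}

\emph{A new instance of the inequality.} Substitute $x=x_0+gx'$. This acts isometrically on each $\mathcal H_r$ with $(r,g)=1$. Since $g\leq M^2\leq|I|$, the variable $x'$ runs over an interval $I'$ with
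\[
|I'|\geq\lfloor|I|/g\rfloor\geq M^4/g^2.
\]
In particular $|I'|\geq(M/g)^4$, and all moduli in $H$ are at most $|I'|^{1/2}$.

Let $\cP'$ consist of the primes of $\cP$ not dividing $g$, and let $S_a:=\{t\in S:t\equiv a\bmod g\}$. The set $S_a$ has at most $\Delta$ points in each class to each modulus $r\in\langle\cP'\rangle$ with $r>M/g$. So, if $g\leq M$, the data $\cP',M/g,S_a,I'$ satisfy the hypotheses of the proposition. If $g>M$, then \eqref{e:high} alone applies. In both cases,
\[
\EE_{x\in I,\ x\equiv x_0}\sup_{t\in S_a}|G_t^{g_1,g_2}(x)|^2\leq\mathfrak B'^2\|H\|^2 .
\]

\emph{Summation.} We sum over $a$, using \eqref{e:H} and the fact that $a$ is determined by its residues modulo $g_1$ and $g_2$. By Cauchy--Schwarz,
\[
\EE_{x\in I,\ x\equiv x_0}\sup_{t\in S}|G_t^{g_1,g_2}(x)|\leq T^{1/2}\mathfrak B'\,n_{g_1}(x_0)\,n_{g_2}(x_0).
\]
Each class $x_0$ makes up a proportion at most $2/g$ of $I$. Hence
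\[
\EE_{x\in I}\sup_{t\in S}|G_t^{g_1,g_2}(x)|\leq2T^{1/2}\mathfrak B'\,m_{g_1}m_{g_2}.
\]
Each $g_1$ is paired with at most $T$ values of $g_2$, and conversely. By \eqref{e:mg}, $\sum_{g_1,g_2}m_{g_1}m_{g_2}\leq T^2\|h\|^2$, and \eqref{e:boot} follows.
\end{proof}

\section{The Proof of Theorem \ref{t:upper}}\label{s:upper}

\subsection{Reduction to the Major Arcs}
Choose a Schwartz function $\Phi\geq0$ with $\phi\lesssim\Phi$, whose Fourier transform $\psi$ is supported in $[-1,1]$ and has $\psi(0)=1$. By positivity we may replace $\phi$ by $\Phi$. Put
\[
\cA_{t,l}f(x):=\sum_nf\big(x-n(1,t)\big)\Phi_l(n).
\]
By Poisson summation, this operator has multiplier $\sum_{m\in\Z}\psi(2^l(\alpha+t\beta-m))$.

We use two elementary facts. First, for a single vector $v$, the supremum of the $\Phi$-averages along $v$ over all scales at least $1$ is bounded on $\ell^2$, uniformly in $v$. This is the Hardy--Littlewood theorem on each coset of $\Z v$. Second, if $\Lambda:\Z^2\to\Z^2$ is linear and injective, then averages along $\Lambda v$ act on each coset of $\Lambda\Z^2$ as averages along $v$ act on $\Z^2$.

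\begin{proposition}[Major arc estimate]\label{p:major}
Let $1\leq M,Q\leq N$ and $2^k\geq16Q$, and let $U\geq\max(M^4,N^2)$ be an integer. Let $S\subset[0,U)\cap\Z$ be $U/N$-separated, with at most $D$ points in each residue class to each rough modulus $q>M$. Suppose that $\hat f(\alpha,\beta)=0$ unless $\|q\beta\|\leq1/(16U)$ for some rough $q\leq Q$. Then
\[
\Big\|\sup_{t\in S,\ l\geq k}|\cA_{t,l}f|\Big\|_2^2\lesssim T^5D^4\|f\|_2^2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:upper} Assuming Proposition \ref{p:major}]
Take $J:=T^5D^5$, and let $S$ be given by Proposition \ref{p:inc}. Let $S'$ consist of the points of $S$ in every other leaf. This is a $K/N$-separated set of size $N/2$.

Suppose that $Q\leq N$ and $2^k\geq16Q$, and that every $\xi$ has a $Q$-major level $j$ with $C_j(\xi,2^{-k})\leq\Gamma$. Let $j(\xi)$ be the least such level. We claim that
\begin{equation}\label{e:Gamma}
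\Big\|\sup_{t\in S',\ l\geq k}|\cA_{t,l}f|\Big\|_2^2\lesssim\Gamma\|f\|_2^2 .
\end{equation}

For a node $\nu$ and for $t\in S'$, set
\begin{align*}
\Omega_\nu&:=\{\xi:\nu\text{ has level }j(\xi),\ |S_\xi(2^{-k})\cap\nu|>J\},\\
\Omega_t&:=\{\xi:t\in S_\xi(2^{-k})\}\setminus\bigcup_{\nu\ni t}\Omega_\nu .
\end{align*}
The set $\Omega_\nu$ is empty if $\nu$ is a leaf. By the definition of $C_j$,
\begin{equation}\label{e:overlap}
\sum_t\one_{\Omega_t}+J\sum_\nu\one_{\Omega_\nu}\leq\Gamma .
\end{equation}
Let $f_t:=\one_{\Omega_t}[f]$ and $f_\nu:=\one_{\Omega_\nu}[f]$. For $l\geq k$, the multiplier of $\cA_{t,l}$ vanishes unless $t\in S_\xi(2^{-k})$. Therefore
\begin{equation}\label{e:split}
\cA_{t,l}f=\cA_{t,l}f_t+\sum_{\nu\ni t}\cA_{t,l}f_\nu ,
\end{equation}
and the sum has at most $D$ non-zero terms.

Consider a node $\nu$ of level $j<D$, and let $r$ be its least integer in the class $r_\nu$. Then $S'\cap\nu=r+W^jS_\nu$, where $S_\nu\subset[0,U_j)$ is $U_j/N$-separated. The map
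\[
\Lambda(x_1,x_2):=(x_1,\ rx_1+W^jx_2)
\]
sends $(1,t)$ to $(1,r+W^jt)$. For each $x^0$, the Fourier transform of $f_\nu(x^0+\Lambda\,\cdot\,)$ vanishes off the set
\[
\{(\alpha+r\beta,\ W^j\beta):(\alpha,\beta)\in\Omega_\nu\}.
\]
The level $j$ is $Q$-major throughout $\Omega_\nu$. By \eqref{e:sizes} and Proposition \ref{p:inc}(b), we may therefore apply Proposition \ref{p:major} on each coset of $\Lambda\Z^2$, with $U=U_j$ and $M=2^{-j}N$. This gives
\[
\Big\|\sup_{t\in S'\cap\nu,\ l\geq k}|\cA_{t,l}f_\nu|\Big\|_2^2\lesssim T^5D^4\|f_\nu\|_2^2 .
\]
By \eqref{e:split}, Cauchy--Schwarz and the bound for a single vector, the left side of \eqref{e:Gamma} is
\[
\lesssim\sum_t\|f_t\|_2^2+T^5D^5\sum_\nu\|f_\nu\|_2^2.
\]
Now \eqref{e:Gamma} follows from \eqref{e:overlap} and Plancherel's theorem.

Let $V':=\{(1,t):t\in S'\}$. For $k\geq4$ we use Proposition \ref{p:inc}(c) with $Q=\min(N,2^{k-4})$, and for $k<4$ we use the trivial bound. For $2^k\geq32K$ we may instead use Proposition \ref{p:inc}(d), with $Q=N$. We obtain
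\begin{align}
\|A^*_{V',k}\|^2&\lesssim2^{-k}N+T^5D^5\log K&&(k\geq0),\label{e:U1}\\
\|A^*_{V',k}\|^2&\lesssim T^5D^5&&(2^k\geq32K).\label{e:U2}
\end{align}

It remains to choose the parameters. Write $N_0$ for the number of vectors required in the theorem, so that $A\geq N_0^4$. If $N_0$ is bounded, the set $\{\lceil A/N_0\rceil(N_0,i):0\leq i<N_0\}$ will do. Otherwise let $N$ be the power of two in $[2N_0,4N_0)$, and let $V$ consist of $N_0$ of the vectors
\[
\lceil A/K\rceil\,(K,t),\qquad t\in S'.
\]
Their slopes lie in $[0,1)$ and are $1/N$-separated, so $V$ is $(N_0,A)$-admissible provided that $K\leq256A$. As $V$ is a linear image of a subset of $V'$, it also satisfies \eqref{e:U1} and \eqref{e:U2}.

For (i), take
\[
y:=\max\Big(1,\min\Big(e^{\sqrt{\log N}},\frac{c_0\log A}{\log^2N}\Big)\Big),
\]
where $c_0$ is a small constant. If $y<2$ then $K=N^4\leq256A$, and otherwise $K\leq A$ by \eqref{e:sizes}. Since $z^5\geq y\log^2N$, we have $\log z\gtrsim\min(\sqrt{\log N},\log\log A)$. Also $\log\log K\lesssim\sqrt{\log N}$. So (i) follows from \eqref{e:T} and \eqref{e:U1}.

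For (ii), take
\[
y:=\max\Big(1,\min\Big(N,\frac{c_0\min(\log A,k)}{\log^2N}\Big)\Big).
\]
In the same way $K\leq256A$ and $32K\leq2^k$; when $y<2$, the latter uses $k\geq\exp(\sqrt{\log N_0})$. Now $\log z\gtrsim\min(\log N,\log\log A,\log k)$, and (ii) follows from \eqref{e:T} and \eqref{e:U2}.
\end{proof}

\subsection{The Proof of Proposition \ref{p:major}}
All multipliers below are defined on the set of frequencies allowed by the hypothesis. For such a $\xi$, let $q$ be the least rough integer with $\|q\beta\|\leq1/(16U)$. Write
\[
\xi=\theta+\eta,\qquad\theta=\Big(\frac aq,\frac bq\Big),\qquad|\eta_1|\leq\frac1{2q},\quad|\eta_2|\leq\frac1{16qU}.
\]
By minimality, $(b,q)=1$. Put $\ell(t):=\eta_1+t\eta_2$, so that $|\ell(t)|\leq9/(16q)$ for $t\in S$. We have $\alpha+t\beta=(a+tb)/q+\ell(t)$, and $2^{-l}\leq1/(16q)$ for $l\geq k$. The multiplier of $\cA_{t,l}$ is therefore exactly
\begin{equation}\label{e:factor}
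\one_{q\mid a+tb}\cdot\psi(2^l\ell(t)).
\end{equation}
Let $\Pi_t$ be the operator whose multiplier is the first factor, and put $B_0:=T^{5/2}D^{1/2}$.

\subsubsection*{The Arithmetic Factor}
We first show that
\begin{equation}\label{e:Pi}
\Big\|\sup_{t\in S}|\Pi_tf|\Big\|_2\lesssim B_0\|f\|_2 .
\end{equation}
Let $f_{\theta,n}$ have Fourier transform $(2\pi iU\eta_2)^n\hat f$, restricted to the frequencies with rational part $\theta$. For each $n\geq0$ we have $\sum_\theta\|f_{\theta,n}\|_2^2\leq\|f\|_2^2$. For an integer $0\leq s<U$, Taylor expansion of $e(s\eta_2)$ gives
\[
\Pi_tf(x_1,x_2+s)=\sum_{n\geq0}\frac{(s/U)^n}{n!}\sum_{\theta:\ q\mid a+tb}f_{\theta,n}(x)\,e(bs/q).
\]
Each $\theta$ occurs for exactly one class of $t$ modulo $q$. So, for fixed $x$ and $n$, the inner sum has the form $\sum_qh_{q,t}(s)$, with $\|h\|^2=\sum_\theta|f_{\theta,n}(x)|^2$. Its moduli are at most $Q\leq U^{1/2}$.

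The square of the left side of \eqref{e:Pi} equals
\[
\sum_x\EE_{0\leq s<U}\sup_{t\in S}|\Pi_tf(x_1,x_2+s)|^2.
\]
The triangle inequality in $n$ and Proposition \ref{p:sieve}, with $\Delta=D$, now give \eqref{e:Pi}.

Next, suppose that $\mu_1,\dots,\mu_n$ are multipliers with $|\mu_1|+\sum_j|\mu_{j+1}-\mu_j|\leq w$ pointwise. Then
\begin{equation}\label{e:RM}
\Big\|\sup_{j\leq n,\ t\in S}|\Pi_t\mu_j[f]|\Big\|_2\lesssim B_0\log(2n)\,\|w\hat f\|_2 .
\end{equation}
To see this, put $\mu_0=0$ and write each $\mu_j$ as a sum of increments over dyadic blocks of indices, with at most one block of each length. For a fixed length, the squared moduli of the increments sum to at most $w^2$. We replace the supremum over these blocks by a square sum, apply \eqref{e:Pi}, and add over the $O(\log(2n))$ lengths.

\subsubsection*{Low Frequencies}
Let $\chi_l(\xi):=\psi(2^l\eta_1)\psi(2^lU\eta_2)$. We claim that
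\begin{equation}\label{e:low}
\Big\|\sup_{l\geq0,\ t\in S}|\Pi_t\chi_l[f]|\Big\|_2\lesssim B_0D\|f\|_2 .
\end{equation}
The sequence $l\mapsto\chi_l(\xi)$ has uniformly bounded variation, so \eqref{e:RM} handles $l\leq N^2$.

For $l>N^2$, put $P:=N!$. Then $\theta\in P^{-1}\Z^2$ and $2^{-l}<1/(2P)$. Consequently
\[
\chi_l=\widetilde\chi_l\cdot\one_{\max(|\eta_1|,|\eta_2|)\leq1/(2P)},
\]
where
\[
\widetilde\chi_l(\alpha,\beta):=\sum_{m\in\Z^2}\psi\Big(\frac{2^l}P(P\alpha-m_1)\Big)\psi\Big(\frac{2^lU}P(P\beta-m_2)\Big).
\]
This is the multiplier of a $\Phi$-average along $(P,0)$ composed with a $\Phi$-average along $(0,P)$. These operators are positive, and $\mathcal MF:=\sup_{l>N^2}\widetilde\chi_l[|F|]$ is bounded on $\ell^2$. If $f'$ is the part of $f$ with $\max(|\eta_1|,|\eta_2|)\leq1/(2P)$, then
\[
\sup_{l>N^2,\ t\in S}|\Pi_t\chi_l[f]|\leq\mathcal M\Big(\sup_{t\in S}|\Pi_tf'|\Big).
\]
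By \eqref{e:Pi}, this completes the proof of \eqref{e:low}.

\subsubsection*{The Remaining Terms}
Write $|\eta|_*:=|\eta_1|+U|\eta_2|$, and let $t(\xi)$ be the least element of $S$ minimizing $|\ell(t)|$. For every other $t\in S$, separation gives
\[
2|\ell(t)|\geq|\ell(t)-\ell(t(\xi))|\geq U|\eta_2|/N.
\]
Since $|\eta_1|\leq|\ell(t)|+U|\eta_2|$, it follows that $|\eta|_*\leq5N|\ell(t)|$. Therefore
\[
m_{l,t}:=\one_{t\neq t(\xi)}\big(\psi(2^l\ell(t))-\chi_l\big)
\]
vanishes when $2^l|\eta|_*>5N$.

As a function of $t\in[0,U)$, the expression $\psi(2^l\ell(t))-\chi_l$ has supremum and variation $O(\min(1,2^l|\eta|_*))$. This remains true when one value is replaced by zero. For fixed $l$, we may thus apply \eqref{e:RM} to the multipliers $m_{l,t}$, of which there are at most $N$, in increasing order of $t$ and with
\[
w=w_l:=C\min(1,2^l|\eta|_*)\,\one_{2^l|\eta|_*\leq5N}.
\]
Since $\sum_lw_l^2\lesssim D$, we obtain
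\begin{equation}\label{e:mid}
\sum_l\Big\|\sup_{t\in S}|\Pi_tm_{l,t}[f]|\Big\|_2^2\lesssim B_0^2D^3\|f\|_2^2 .
\end{equation}

Finally, let $f^t:=\one_{t(\xi)=t}[f]$, so that $\sum_t\|f^t\|_2^2=\|f\|_2^2$. By \eqref{e:factor},
\[
\cA_{t,l}f=\Pi_tm_{l,t}[f]+\Pi_t\chi_l[f]+\cA_{t,l}f^t-\Pi_t\chi_l[f^t].
\]
The first two terms are controlled by \eqref{e:mid} and \eqref{e:low}. For the last two we take a square sum in $t$, and use the bound for a single vector and \eqref{e:low}, respectively. Since $B_0^2D^3=T^5D^4$, the proposition follows. \qed

\section{The Proof of Theorem \ref{t:lower} and Corollary \ref{c:main}}\label{s:lower}

Now $V$ is any set of $N$ pairwise non-parallel vectors. Put $L:=2^k$ and $B:=\|A_{V,k}\|$. For $f\geq0$,
\[
A_{V,k}f(x)\geq\sup_{v\in V}\frac1L\sum_{m=1}^Lf(x-mv).
\]
In particular $B\geq1$. The $NL$ points $mv$ are distinct, so testing on a point mass gives
\begin{equation}\label{e:delta}
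B^2\geq N/L .
\end{equation}

\subsection{Local Transference}
An \emph{$n$-relation} is an identity $\sum_{v\in V}c_vv=0$ with integer coefficients $|c_v|\leq4nL$, at most $n$ of which are non-zero. A map $\chi$ into an abelian group \emph{respects} the relation if $\sum_vc_v\chi(v)=0$.

\begin{lemma}\label{l:transfer}
Let $V'\subset V$ have $n$ elements, and let $\chi:V'\to\TT^d$ be a random map that always respects the $n$-relations supported on $V'$. For $0\leq F\in L^2(\TT^d)$, put
\[
F^*(\omega):=\sup_{v\in V'}\frac1L\sum_{m=1}^L\EE F(\omega-m\chi(v)).
\]
Then $\|F^*\|_2^2\leq2B^2\|F\|_2^2$.
\end{lemma}

\begin{proof}
By convexity we may assume that $\chi$ is deterministic. Let
\[
X_s:=\Big\{\sum_{v\in V'}c_vv:c_v\in\Z,\ |c_v|\leq sL\Big\}.
\]
The set $X_{2n}$ is covered by $2^n$ translates of $X_n$. Hence $|X_{s+1}|\leq2|X_s|$ for some integer $n\leq s<2n$.

By hypothesis, the formula $\chi(\sum c_vv):=\sum c_v\chi(v)$, for $|c_v|\leq2nL$, defines $\chi$ unambiguously on $X_{2n}$. Put $f_\omega(x):=F(\omega+\chi(x))$ on $X_{s+1}$, and $f_\omega:=0$ elsewhere. For $x\in X_s$ we have $A_{V,k}f_\omega(x)\geq F^*(\omega+\chi(x))$. Squaring, summing in $x$ and integrating in $\omega$ gives
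\[
|X_s|\,\|F^*\|_2^2\leq B^2|X_{s+1}|\,\|F\|_2^2 . \qedhere
\]
\end{proof}

\subsection{Finding a Cube}
An \emph{$n$-model of height $h\geq1$} is a map $w:V\to\Q^2$ with three properties: it respects all $n$-relations; its values are pairwise linearly independent; and the numerators and denominators of their coordinates are at most $e^h$ in absolute value.

\begin{proposition}\label{p:cube}
There is an absolute constant $C_*$ with the following property. If $R\geq1$ is an integer, $V$ has a $2^R$-model of height $h$, and $\log N\geq C_*R\log(h+R)$, then $8B^2\geq(5/4)^R$.
\end{proposition}

\begin{proof}
Let $Y:=C(h+R)$ with $C$ large. Let $\mathcal X$ be the set of pairs $(p,\lambda)$, where $Y<p\leq2Y$ and $\lambda$ is either $(0,1)$ or $(1,a)$ with $0\leq a<p$. Then $|\mathcal X|+1\leq4Y^2$.

Write $\Z_{(p)}$ for the rationals with denominator prime to $p$, and identify $\Q/\Z_{(p)}$ with the group of points of $\TT$ of $p$-power order. Define
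\[
\chi_{p,\lambda}(v):=\frac{\lambda\cdot w(v)}p\bmod\Z_{(p)},\qquad Z(v):=\{(p,\lambda)\in\mathcal X:\chi_{p,\lambda}(v)=0\}.
\]
Each $\chi_{p,\lambda}$ respects all $2^R$-relations.

The sets $Z(v)$ are distinct. Indeed, for $v\neq v'$, multiply the four denominators of $w(v),w(v')$ by the numerator of their determinant. The result is a non-zero integer of size at most $2e^{8h}$. By Chebyshev's estimate, some prime $p\in(Y,2Y]$ does not divide it. The two vectors are then defined and independent modulo $p$, so some $\lambda$ annihilates the first but not the second.

The Sauer--Shelah lemma \cite{Sa,Sh} states that, given more than $\sum_{i<m}\binom{|\mathcal X|}i$ subsets of $\mathcal X$, there is an $m$-element set on which they cut out all $2^m$ subsets. For $C_*$ large we have $N>(4Y^2)^{2R}$, so this applies to the sets $Z(v)$ with $m=2R$. In the resulting set, no prime occurs three times: if two of the $\chi_{p,\lambda}(v)$ with the same $p$ vanish, then $w(v)\in p\Z_{(p)}^2$ and all of them vanish.

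We can therefore select maps $\chi_1,\dots,\chi_R$ attached to distinct primes $p_1,\dots,p_R$, and a set $V'\subset V$ of size $2^R$, such that $\{i:\chi_i(v)=0\}$ runs through all subsets of $\{1,\dots,R\}$ as $v$ runs through $V'$.

Let the integers $u_i$ be independent, with $u_i$ uniform modulo a power of $p_i$ that annihilates $\chi_i(V')$. We apply Lemma \ref{l:transfer} with
\[
\chi(v):=(u_i\chi_i(v))_{i\leq R},\qquad F(\omega):=\prod_{i\leq R}(1+\cos2\pi\omega_i).
\]
Since $\sum_i1/p_i\leq R/Y\leq1/2$, at least half of the integers $1\leq m\leq L$ are prime to every $p_i$. The function $\cos2\pi\omega_i$ has mean zero on each coset of a non-trivial finite subgroup of $\TT$. So, for these $m$,
\[
\EE F(\omega-m\chi(v))=\prod_{i:\ \chi_i(v)=0}(1+\cos2\pi\omega_i).
\]
Choosing $v$ according to the signs of the cosines, we find that
\[
F^*(\omega)\geq\frac12\prod_{i\leq R}\max(1,\ 1+\cos2\pi\omega_i).
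\]
The proposition now follows from Lemma \ref{l:transfer}, because
\[
\frac{\int_0^1\max(1,1+\cos2\pi s)^2\,ds}{\int_0^1(1+\cos2\pi s)^2\,ds}=\frac{5/4+2/\pi}{3/2}>\frac54 . \qedhere
\]
\end{proof}

\subsection{Reducing the Height}
If $B$ is small, then $V$ has many relations. These allow us to build a model whose height does not depend on the lengths of the vectors.

\begin{lemma}\label{l:model}
If $n>8B^2$, then $V$ has an $n$-model of height $O(n^2\log(4nL)+\log N)$.
\end{lemma}

\begin{proof}
Suppose that $n$ vectors $v_1,\dots,v_n\in V$ support no non-trivial $n$-relation. Apply Lemma \ref{l:transfer} with $\chi(v_i)$ uniformly distributed on the $i$th coordinate circle of $\TT^n$, and with $F:=\one_{[0,1/2)^n}$. Then $F^*\geq1/2$ on the set where exactly one coordinate lies outside $[0,1/2)$. This set has measure $n2^{-n}$, so $n\leq8B^2$, a contradiction.

Hence a maximal set $\{v_1,\dots,v_d\}\subset V$ supporting no non-trivial $n$-relation has $d<n$. Put $H:=4nL$. By maximality, each $v\in V$ satisfies
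\[
m_vv=\sum_{i\leq d}m_{v,i}v_i
\]
with integers $1\leq m_v\leq H$ and $|m_{v,i}|\leq H$. Let $a_v:=(m_{v,i}/m_v)_{i\leq d}\in\Q^d$. If $\pi$ is the $2\times d$ matrix with columns $v_i$, then $\pi a_v=v$.

Let $\mathcal R\subset\Q^d$ be the span of the vectors $\sum_vc_va_v$, as $(c_v)$ ranges over all $n$-relations. Then $\pi\mathcal R=0$. After denominators are cleared, each of these generators has integer entries of size at most $nH^{n+2}$. By Cramer's rule, $\mathcal R^\perp$ has a basis of integer vectors with entries of size at most
\[
d!\,(nH^{n+2})^d=\exp O(n^2\log H).
\]

For $\zeta,\zeta'\in\mathcal R^\perp$, the map $w(v):=(\zeta\cdot a_v,\ \zeta'\cdot a_v)$ respects all $n$-relations. Consider the product of $\det(w(v),w(v'))$ over all unordered pairs $v\neq v'$. It is a polynomial of degree less than $N^2$ in the coordinates of $\zeta,\zeta'$ with respect to our basis. It is not the zero polynomial, since taking $\zeta,\zeta'$ to be the rows of $\pi$ gives $w(v)=v$. It is therefore non-zero at some point with all coordinates in $\{0,1,\dots,N^2\}$. This point gives the required model.
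\end{proof}

\subsection{Conclusion of the Proofs}

\begin{proof}[Proof of Theorem \ref{t:lower}]
The first term is \eqref{e:delta}. For each of the other two we show that $8B^2\geq(5/4)^R$ for a suitable integer $R\geq0$. This is trivial when $R=0$.

For the second term, take $R:=\lfloor c\log N/\log\log A\rfloor$. The identity is a $2^R$-model of height $h=\log A$. Since $N\leq9A^2$, we have $\log(h+R)\lesssim\log\log A$, and Proposition \ref{p:cube} applies if $c$ is small.

For the third term, take
\[
R:=\Big\lfloor\frac{c\log N}{\sqrt{\log N}+\log(k+1)}\Big\rfloor\leq\sqrt{\log N}.
\]
If $8B^2\geq2^R$ we are done. Otherwise Lemma \ref{l:model} provides a $2^R$-model of height $h\lesssim4^R(R+k)+\log N$. Then
\[
\log(h+R)\lesssim\sqrt{\log N}+\log(k+1),
\]
and Proposition \ref{p:cube} again applies if $c$ is small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
The upper bound is Theorem \ref{t:upper}(i) when $k<\exp(\sqrt{\log N})$, and Theorem \ref{t:upper}(ii) otherwise.

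For the lower bound, by Theorem \ref{t:lower} it remains to show that $B\gtrsim\sqrt{\log N}$ when $V$ is admissible and $N$ is large. By \eqref{e:delta} we may assume that $m:=\min(L,N)\geq N^{1/2}$. We use the classical radial example. Put $\rho:=AL/m\geq A$ and
\[
f(x):=(\rho+|x|)^{-1}\one_{|x|\leq500AL},
\]
so that $\|f\|_2^2\lesssim\log m$. If $x$ lies within $\rho$ of a point $nv$ with $v\in V$ and $L/2\leq n\leq L$, then
\[
A_{V,k}f(x)\gtrsim\frac1L\sum_{0\leq i<L/2}\frac1{\rho+Ai}\gtrsim\frac{\log m}{AL}.
\]
We can choose $\gtrsim m$ vectors of $V$ whose directions are $\gtrsim1/m$ apart, and $\gtrsim m$ values of $n$ that are at least $L/m$ apart. The resulting points $nv$ are $\gtrsim\rho$ apart. So the last estimate holds at $\gtrsim m^2\rho^2=(AL)^2$ lattice points, and $B^2\gtrsim\log m\gtrsim\log N$.
\end{proof}

\end{document}
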